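\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rE}{\operatorname{E}}
\newcommand{\rL}{\operatorname{L}}

\begin{document}

\title[An elementary proof of asymptotic freeness]{An elementary proof of asymptotic freeness in tracial ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Houdayer--Ioana's asymptotic freeness theorem for ultraproducts of tracial amalgamated free products. We also recover its consequence that Haar unitaries taken from different factors of a tracial free product have freely independent relative commutants in the ultraproduct. The original proof rests on Mei--Ricard's $\rL^p$-boundedness theorem for free Hilbert transforms. Ours is a ping-pong argument. It needs only an algebraic identity for the trace of a product of three reduced words, the Cauchy--Schwarz inequality and Kaplansky's density theorem.
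\end{abstract}

\subjclass[2020]{46L10, 46L54}
\keywords{Amalgamated free products; Asymptotic freeness; Cotlar identity; Ultraproducts}

\maketitle

\section{Introduction}

We begin with the notion of {\em free independence} in which the results are phrased.

\subsection*{Terminology}
Given an inclusion $B \subset M$ of tracial von Neumann algebras, we write $\rE_B$ for the trace-preserving conditional expectation onto $B$ and $M \ominus B$ for its kernel. A sequence $(\varepsilon_1, \dots, \varepsilon_k)$ in a set $I$, with $k \geq 1$, is {\em alternating} if consecutive terms are distinct. Subsets $X_i \subset M \ominus B$, $i \in I$, are {\em freely independent} with respect to $\rE_B$ if $\rE_B$ vanishes on the set of products $X_{\varepsilon_1} \cdots X_{\varepsilon_k}$ for each alternating sequence. Von Neumann subalgebras $N_i \subset M$ containing $B$ are freely independent if the sets $N_i \ominus B$ are.

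\subsection*{Main results}
Throughout, $(M, \tau) = \ast_{B, i \in I}(M_i, \tau_i)$ is an arbitrary tracial amalgamated free product with $|I| \geq 2$, and $M^{\cU}$ is its tracial ultraproduct along a nonprincipal ultrafilter $\cU$ on $\N$.

A {\em reduced word} of type $(\varepsilon_1, \dots, \varepsilon_k)$, an alternating sequence in $I$, is a product $w_1 \cdots w_k$ with $w_m \in M_{\varepsilon_m} \ominus B$ for all $m$. We say that it {\em begins in} $M_{\varepsilon_1}$ and {\em ends in} $M_{\varepsilon_k}$. Write $\mathscr W_i$ for the span of the reduced words that both begin and end in $M_i$, and $P_{\mathscr W_i}$ for the orthogonal projection of $\rL^2(M)$ onto the closure of $\mathscr W_i$. For $x \in M$, we put
$$d_i(x) = \|x - P_{\mathscr W_i}(x)\|_2.$$
The purpose of this note is to give an elementary proof of the following theorem of Houdayer and Ioana \cite[Theorem A]{HI23}.

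\begin{letterthm}[Houdayer--Ioana]\label{thm-A}
The sets
$$\mathbf X_i = \Big\{ (x_n)^{\cU} \in M^{\cU} \ominus B^{\cU} \;\Big|\; \lim_{n \to \cU} d_i(x_n) = 0 \Big\}, \quad i \in I,$$
are freely independent with respect to $\rE_{B^{\cU}}$.
\end{letterthm}

The difficulty is that $P_{\mathscr W_i}$ need not be bounded for the operator norm, so $\|\cdot\|_2$-estimates alone do not allow one to replace each factor of a long product by its projection. In \cite{HI23}, this replacement is justified by the noncommutative H\"older inequality and by Mei--Ricard's theorem \cite[Theorem 3.5]{MR16}, which makes $P_{\mathscr W_i}$ bounded on $\rL^p(M)$ for $1 < p < \infty$. The exponent $p$ that is needed grows with the length of the product. Mei and Ricard derive their theorem from a free Cotlar identity, by induction over $p = 2^n$, interpolation and duality.

We never make this replacement. Instead, we multiply by one factor at a time and keep track only of the algebra in which the product begins. A single inequality (Lemma \ref{lem-pingpong}) shows that if $x$ is close to $\mathscr W_i$ and $y$ is close to the span of the words beginning in $M_j$, with $j \neq i$, then $xy$ is close to the span of the words beginning in $M_i$. Here $x$ and $y$ are contractions. So is $xy$, and the inequality can therefore be iterated, as in the classical ping-pong lemma. The outcome is the estimate
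\begin{equation}\label{eq-main}
\|\rE_B(x_1 \cdots x_k)\|_2 \leq 4 \Big( \max_{1 \leq m \leq k} d_{\varepsilon_m}(x_m) \Big)^{2^{1-k}},
\end{equation}
valid for all contractions $x_1, \dots, x_k \in M$ and all alternating sequences $(\varepsilon_1, \dots, \varepsilon_k)$. Theorem \ref{thm-A} follows by taking a limit.

The algebraic input (Lemma \ref{lem-cotlar}) is Mei--Ricard's Cotlar identity \cite[Proposition 3.2]{MR16}, paired with a third element under the trace. In this form it has a proof of a few lines, which we include. That proof uses a factorization of the kind that appears for Fourier multipliers on groups in the work of Gonz\'alez-P\'erez--Parcet--Xia \cite{GPX22}. Our contribution is the observation that the identity yields the ping-pong inequality directly, so that no $\rL^p$-theory is required.

As in \cite{HI23}, combining Theorem \ref{thm-A} with a version of Popa's asymptotic orthogonality property \cite[Lemma 2.1]{Po83} gives freeness of relative commutants. The version required, \cite[Lemma 3.1]{HI23}, is also proved there by means of Mei--Ricard's theorem. We prove it by a Hilbert space computation (Lemma \ref{lem-aop}), and so obtain \cite[Theorem B]{HI23}, stated here with amalgamation.

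\begin{letterthm}[Houdayer--Ioana]\label{thm-B}
Suppose that the unitaries $u_i \in M_i^{\cU}$, $i \in I$, satisfy $\rE_{B^{\cU}}(u_i^m) = 0$ for all nonzero integers $m$. Then the sets $\{u_i\}' \cap (M^{\cU} \ominus B^{\cU})$, $i \in I$, are freely independent with respect to $\rE_{B^{\cU}}$.

In particular, if $B = \C 1$ and each $u_i \in M_i^{\cU}$ is a Haar unitary, then the von Neumann algebras $\{u_i\}' \cap M^{\cU}$, $i \in I$, are freely independent.
\end{letterthm}

For free products of Connes-embeddable algebras over $B = \C 1$, Jekel and Kunnawalkam Elayavalli \cite[Theorem F]{JKE24} gave another proof of freeness of relative commutants, based on random matrices and $1$-bounded entropy. Their method applies to larger algebras than relative commutants, but it does not cover amalgamated free products. We know of no earlier proof of Theorem \ref{thm-A} that avoids Mei--Ricard's theorem.

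\subsection*{Application to further results of Houdayer--Ioana}
Theorems C, E and F of \cite{HI23}, which include the applications to absorption and to elementary equivalence, depend on \cite{MR16} only through the two theorems above and the statement of Lemma \ref{lem-aop}. They therefore no longer require $\rL^p$-estimates either. The indecomposability result \cite[Theorem D]{HI23} makes a separate use of \cite{MR16}, and we do not reprove it.

\section{Preliminaries}

\subsection{Traces and ultraproducts}
The inner product on $\rL^2(M)$ is given by $\langle x, y \rangle = \tau(y^* x)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-CS}
|\tau(abc)| \leq \|a\|_2 \, \|b\|_2 \, \|c\|_\infty \quad \text{for all } a, b, c \in M.
\end{equation}
Since $\tau$ is a trace, the operator norm may be placed on any one of the three factors.

For $x = (x_n)^{\cU} \in M^{\cU}$, we have $\|x\|_2 = \lim_{n \to \cU} \|x_n\|_2$ and $\rE_{B^{\cU}}(x) = (\rE_B(x_n))^{\cU}$. Each unitary of $M_i^{\cU}$ is represented by a sequence of unitaries of $M_i$. As $d_i$ is $1$-Lipschitz for $\|\cdot\|_2$, the condition defining $\mathbf X_i$ does not depend on the representing sequence.

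\subsection{Amalgamated free products}
We use the following basic properties of the construction (see \cite{Vo85, VDN92}). The span $\mathscr W$ of $B$ and the reduced words is a weakly dense $\ast$-subalgebra of $M$. Reduced words lie in $M \ominus B$, and reduced words of different types are orthogonal. Multiplying a reduced word by an element of $B$, on either side, gives a reduced word of the same type.

For $i \in I$, we may thus define orthogonal projections $S_i$ and $T_i$ on $\rL^2(M)$ as follows.
\begin{itemize}
\item $S_i$ annihilates the reduced words that {\em begin} in $M_i$. It fixes all other reduced words and all elements of $B$.
\item $T_i$ annihilates the reduced words that {\em end} in $M_i$. It fixes all other reduced words and all elements of $B$.
\end{itemize}
These projections commute and map $\mathscr W$ into itself. We also regard $\rE_B$ as a projection on $\rL^2(M)$. Evaluating on $B$ and on reduced words, we see that $S_i(x)^* = T_i(x^*)$, that $P_{\mathscr W_i} = (1 - S_i)(1 - T_i)$, and that
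\begin{equation}\label{eq-order}
\rE_B \leq S_i \quad \text{and} \quad 1 - S_i \leq S_j \quad \text{whenever } j \neq i.
\end{equation}
Finally, if $V$ is a contraction on $\rL^2(M)$ that vanishes on $\mathscr W_i$, such as $S_i$, $T_i$ or $\rE_B$, then $V(x) = V(x - P_{\mathscr W_i}(x))$. Hence
\begin{equation}\label{eq-small}
\|V(x)\|_2 \leq d_i(x) \quad \text{for all } x \in M.
\end{equation}

\subsection{The Cotlar identity}
The next lemma is the dual form of the identity in \cite[Proposition 3.2]{MR16}. Its point is that in each term on the right-hand side, the middle factor is projected and at least one of the outer factors is not.

\begin{lem}\label{lem-cotlar}
Fix $i \in I$ and write $S = S_i$, $T = T_i$. For all $x, y, z \in \mathscr W$ with $\rE_B(x) = 0$,
$$\tau\big(T(z) \, x \, S(y)\big) = \tau\big(T(z) \, T(x) \, y\big) + \tau\big(z \, S(x) \, S(y)\big) - \tau\big(z \, ST(x) \, y\big).$$
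\end{lem}

\begin{proof}
By trilinearity, we may take $x$ to be a reduced word, and each of $y, z$ to be a reduced word or an element of $B$. Then
$$T(z) = \alpha z, \quad S(x) = \beta x, \quad T(x) = \gamma x, \quad S(y) = \delta y$$
with $\alpha, \beta, \gamma, \delta \in \{0, 1\}$, and the difference of the two sides is
$$(\alpha - \beta)(\delta - \gamma) \, \tau(zxy).$$
If $\alpha \neq \beta$, then either $z \in B$, or $z$ ends in a different algebra from the one in which $x$ begins. If $\delta \neq \gamma$, then either $y \in B$, or $y$ begins in a different algebra from the one in which $x$ ends. So if the scalar factor is nonzero, then $zxy$ is a reduced word and $\tau(zxy) = 0$.
\end{proof}

\section{Proofs of Theorems \ref{thm-A} and \ref{thm-B}}

\subsection{Popa's asymptotic orthogonality property}
The following lemma is needed only for Theorem \ref{thm-B}. Its statement is \cite[Lemma 3.1]{HI23}, and the idea of summing almost orthogonal conjugates is Popa's \cite{Po83}.

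\begin{lem}\label{lem-aop}
If a unitary $u \in M_i^{\cU}$ satisfies $\rE_{B^{\cU}}(u^m) = 0$ for all nonzero integers $m$, then $\{u\}' \cap (M^{\cU} \ominus B^{\cU}) \subset \mathbf X_i$.
\end{lem}

\begin{proof}
The projection $K = S_i - \rE_B$ has as its range the closed span $\mathscr K$ of the reduced words that do not begin in $M_i$. We have $B \mathscr K M_i \subset \mathscr K$, because right multiplication by $M_i$ can only remove a last letter from $M_i \ominus B$, and this is never the first letter of such a word. Hence $K$ commutes with the left action of $B$ and the right action of $M_i$. Since moreover $(M_i \ominus B)\mathscr K \perp \mathscr K$, we get
\begin{equation}\label{eq-K}
K\big(a K(y) a'\big) = K\big(\rE_B(a) \, y \, a'\big) \quad \text{for all } a, a' \in M_i \text{ and } y \in M.
\end{equation}

Write $u = (u_n)^{\cU}$ with unitaries $u_n \in M_i$, and let $x = (x_n)^{\cU} \in M^{\cU} \ominus B^{\cU}$ commute with $u$. After scaling, $\|x_n\|_\infty \leq 1$ for all $n$. Put $c = \lim_{n \to \cU} \|K(x_n)\|_2$ and $\xi_{n, k} = u_n^k K(x_n) u_n^{-k}$. If $m = k - l \neq 0$, then \eqref{eq-K} gives
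$$|\langle \xi_{n, k}, \xi_{n, l} \rangle| = |\langle \xi_{n, m}, K(x_n) \rangle| = |\langle \rE_B(u_n^m) x_n u_n^{-m}, K(x_n) \rangle| \leq \|\rE_B(u_n^m)\|_2,$$
which tends to $0$ along $\cU$. Since $x$ commutes with $u$, we also have
$$\lim_{n \to \cU} \langle \xi_{n, k}, x_n \rangle = \lim_{n \to \cU} \langle K(x_n), u_n^{-k} x_n u_n^k \rangle = c^2.$$
Therefore, for every $N \geq 1$,
$$N c^2 = \lim_{n \to \cU} \Big\langle \sum_{k = 1}^N \xi_{n, k}, x_n \Big\rangle \leq \lim_{n \to \cU} \Big\| \sum_{k = 1}^N \xi_{n, k} \Big\|_2 = \sqrt N \, c,$$
and so $c = 0$. As $\rE_{B^{\cU}}(x) = 0$, it follows that $\|S_i(x_n)\|_2 \to 0$ along $\cU$. The same argument applied to $x^*$ gives $\|T_i(x_n)\|_2 \to 0$. Finally, $1 - P_{\mathscr W_i} = S_i + (1 - S_i) T_i$, so $d_i(x_n) \to 0$ along $\cU$.
\end{proof}

\subsection{A ping-pong inequality}
Note that $\|S_i(y)\|_2$ is the distance from $y$ to the span of the reduced words beginning in $M_i$.

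\begin{lem}\label{lem-pingpong}
For distinct $i, j \in I$ and contractions $x, y \in M$, we have
$$\|S_i(xy)\|_2^2 \leq 4 \, d_i(x) + 2 \, \|S_j(y)\|_2.$$
\end{lem}

\begin{proof}
Both sides are $\|\cdot\|_2$-continuous in $(x, y)$ as $x$ and $y$ range over the unit ball of $M$. By Kaplansky's density theorem, we may therefore take $x, y \in \mathscr W$. Write $S = S_i$, $T = T_i$, $x_0 = x - \rE_B(x)$ and $z = (xy)^*$. Since $S$ is an orthogonal projection and $S(xy)^* = T(z)$,
\begin{align*}
\|S(xy)\|_2^2 &= \tau\big(T(z) \, xy\big) \\
&= \tau\big(T(z) \, x_0 \, S(y)\big) + \tau\big(T(z) \, \rE_B(x) \, y\big) + \tau\big(T(z) \, x_0 \, (y - S(y))\big).
\end{align*}
Expanding the first term by Lemma \ref{lem-cotlar}, we obtain
\begin{align*}
\|S(xy)\|_2^2 ={}& \tau\big(T(z) \, T(x_0) \, y\big) + \tau\big(z \, S(x_0) \, S(y)\big) - \tau\big(z \, ST(x_0) \, y\big) + \tau\big(T(z) \, \rE_B(x) \, y\big) \\
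& + \tau\big(T(z) \, x_0 \, (y - S(y))\big).
\end{align*}
In each of the first four terms, the middle factor has $\|\cdot\|_2$-norm at most $d_i(x)$, by \eqref{eq-small}. One of the outer factors is a contraction, namely $y$ or $z$, and the other has $\|\cdot\|_2$-norm at most $1$. By \eqref{eq-CS}, each of these terms has modulus at most $d_i(x)$. In the last term, $\|T(z)\|_2 \leq 1$, $\|x_0\|_\infty \leq 2$, and $\|y - S(y)\|_2 \leq \|S_j(y)\|_2$ by \eqref{eq-order}. So its modulus is at most $2 \|S_j(y)\|_2$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-A} and Theorem \ref{thm-B}}

\begin{proof}[Proof of Theorem \ref{thm-A}]
We first prove \eqref{eq-main}. Let $x_1, \dots, x_k \in M$ be contractions, let $(\varepsilon_1, \dots, \varepsilon_k)$ be alternating, and put $\eta = \max_m d_{\varepsilon_m}(x_m) \leq 1$. We show by downward induction on $m$ that
$$\|S_{\varepsilon_m}(x_m \cdots x_k)\|_2 \leq 4 \eta^{2^{m - k}} \quad \text{for } 1 \leq m \leq k.$$
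For $m = k$, this follows from \eqref{eq-small}. If it holds for $m + 1$, then Lemma \ref{lem-pingpong}, applied to $x = x_m$ and $y = x_{m + 1} \cdots x_k$, gives
$$\|S_{\varepsilon_m}(x_m \cdots x_k)\|_2^2 \leq 4 \eta + 8 \eta^{2^{m + 1 - k}} \leq 16 \eta^{2^{m + 1 - k}},$$
which is the assertion for $m$. Since $\rE_B \leq S_{\varepsilon_1}$, the case $m = 1$ yields \eqref{eq-main}.

Now let $x_m = (x_{m, n})^{\cU} \in \mathbf X_{\varepsilon_m}$ for $1 \leq m \leq k$. After scaling, all the $x_{m, n}$ are contractions, and \eqref{eq-main} gives
\[
\|\rE_{B^{\cU}}(x_1 \cdots x_k)\|_2 = \lim_{n \to \cU} \|\rE_B(x_{1, n} \cdots x_{k, n})\|_2 = 0. \qedhere
\]
\end{proof}

\begin{rem}
The exponent $2^{1 - k}$ in \eqref{eq-main} is the price of avoiding $\rL^p$-estimates. The argument of \cite{HI23} bounds $\|\rE_B(x_1 \cdots x_k)\|_r$, for $1 < r < 2$, linearly in $\eta$, with a constant depending on $k$ and $r$. This difference plays no role in the ultraproduct.
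\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-B}]
By Lemma \ref{lem-aop}, the set $\{u_i\}' \cap (M^{\cU} \ominus B^{\cU})$ is contained in $\mathbf X_i$ for each $i \in I$, so Theorem \ref{thm-A} applies. When $B = \C 1$, the hypothesis says exactly that each $u_i$ is a Haar unitary, and these sets are the trace-zero parts of the algebras $\{u_i\}' \cap M^{\cU}$.
\end{proof}

\end{document}
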